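\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib}
\def\P{\mathsf P}\def\E{\mathsf E}\def\R{\mathbb R}\def\ud{\mathrm d}
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cM{\mathcal M}\def\1{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Exact equilibria in large games of singular control]{Exact Nash Equilibria and Their Mean-Field Limits in Games of Capacity Expansion with Singular Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$-player games of finite-fuel capacity expansion whose mean-field game (MFG) may have many solutions. We prove that every stable MFG solution is a limit of \emph{exact} open-loop Nash equilibria. For all but countably many values of the investment cost, the greatest and least Nash equilibria converge to the greatest and least MFG solutions, and we identify all limits of the mean equilibrium payoff. Thus the finite game does not select among stable solutions, in contrast with known results for regular controls. The state may be multidimensional and degenerate, and no regularity of the free boundary is needed. The proof uses optimal stopping to show that rare deviations from the law of large numbers cannot spread backwards through the players' expectations.
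\end{abstract}
\maketitle

\section{Introduction}

Mean-field games \citep{HMC,LL} serve as substitutes for games with many players. The usual justification is that an MFG solution yields an $\eps_N$-Nash equilibrium of the $N$-player game, with $\eps_N\to0$. This does not show that the finite game has a true equilibrium anywhere near that solution. Limits of true equilibria solve the MFG in a weak sense \citep{Lac,Fis}, but when there are several solutions only some of them may be limits. \cite{CD} describe the problem of identifying these as central and largely open.

With regular controls, the available results say that the finite game selects. In the models of \cite{DF}, \cite{CDFP} and \cite{CD}, the $N$-player equilibria single out one MFG solution, or a particular mixture of solutions, and discard the rest. The preprint \cite{Sel} proves a selection principle for submodular potential games. It also shows that finite games do not consistently select either the maximal or the minimal solution.

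The work closest to ours is the case study of a stopping game by \cite{NST}. They prove that increasing-transversal solutions are limits of exact equilibria, and that strongly decreasing-transversal ones are not. Their players receive increasing signals, so the optimal rule is myopic and equilibrium reduces to a scalar equation at each date. In our game each decision depends on the whole future, and this is the main difficulty.

For singular controls, MFG solutions are constructed by \cite{FH} and \cite{DFFN}, among others. Approximate equilibria are obtained by \cite{CGL}, and an explicit fuel follower game is solved by \cite{GX}. \cite{DiF} prove existence of exact equilibria in submodular monotone-follower games with a fixed number of players. Our starting point is \cite{CDGL}. They construct one solution of the MFG of capacity expansion by a decreasing iteration. They then show that it gives approximate equilibria if its free boundary is Lipschitz. We ask whether this solution, and the others, describe true equilibria.

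\subsection{Model description}
Firm $i$ chooses a non-decreasing capacity $Y^i$ with values in $[0,1]$ and pays $c>0$ for each unit it adds. It earns profit at rate $f(X^i_t,Y^i_t)$, where its state, typically a price, follows
\[
\ud X^i_t=a(X^i_t,M^i_t)\,\ud t+\sigma(X^i_t)\,\ud W^i_t
\]
and $M^i$ is the average capacity in the industry. A larger average raises prices and makes investment more attractive. Both high and low investment can therefore be self-fulfilling. Every firm observes all the shocks.

\subsection{Contribution and methodology}
Call an MFG solution \emph{stable} if it can be approached from below by solutions for higher costs and from above by solutions for lower costs. Every solution that locally attracts the iteration of \cite{CDGL} is stable. Theorem \ref{th:stable} shows that every stable solution is a limit of exact Nash equilibria. Theorem \ref{th:ext} shows that, outside a countable set of costs, the extremal equilibria converge to the extremal solutions. In particular, the solution built in \cite{CDGL} is then the limit of the greatest equilibrium.

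The law of large numbers is not enough for this. On a rare event the average capacity leaves its expected path, and the firms may switch to another regime. Close to that event they anticipate the switch and change their behaviour, which enlarges the event. With frictions on the timing of actions, this contagion can eliminate all equilibria but one \citep{FP,BFP}.

We stop the contagion by a different argument in each direction. A collapse of investment cannot spread, because the firms can act simultaneously at finitely many dates at which bad news is not imminent. A boom cannot spread, because it can be triggered at a time that comes either very soon or never, so that waiting remains profitable. These arguments give two random barriers that no firm gains by crossing. A lattice fixed point theorem then gives an equilibrium between them.

The second argument is a form of the bad news principle of \cite{Ber}. The idea that an option to delay can interrupt contagion appears, for a two-player global game, in \cite{Lar}. The link between learning and monotone comparative statics is due to \cite{Ech}.

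Our equilibria are open-loop and we give no rate of convergence. We also do not classify unstable solutions, although Example \ref{ex:2} shows that they need not be limits.

\subsection{Organization of the paper}
Section \ref{s:set} contains the setting and the main results. Section \ref{s:bar} constructs the barriers. Section \ref{s:nash} proves the theorems and gives two examples. Three auxiliary proofs are in the Appendix.

\subsection{Frequently used notations}
Fix $T<\infty$. A \emph{flow} is a progressively measurable process on $[0,T)$ with values in $[0,1]$. We write $\|Z\|=\E\int_0^T|Z_t|\,\ud t$. The set $\cM$ of deterministic, non-decreasing, right-continuous flows is compact in this norm. We put $\av Z=N^{-1}\sum_{i=1}^NZ^i$. Stopping times take values in $[0,T]$, the infimum of an empty set of times is $T$, and the value $T$ means ``never''. Conditioning on $\cF_\tau$ is denoted by $\E_\tau$ and $\P_\tau$. Constants $C$ may change from line to line and never depend on $N$.

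\section{The games: setting and main results}\label{s:set}

\subsection{The $N$-player game and the mean-field game}
Let $(\Omega,\cF,\mathbb F,\P)$ satisfy the usual conditions. It carries independent $d$-dimensional $\mathbb F$-Brownian motions $W^i$ and i.i.d.\ $\cF_0$-measurable initial states $(X^i_0,Y^i_{0-})$ with law $\nu$ on $\R^d\times[0,1]$. The filtration may depend on $N$. For instance, it may be generated by the data of the first $N$ firms.

For a flow $M$, let $X^i[M]$ solve
\[
\ud X_t=a(X_t,M_t)\,\ud t+\sigma(X_t)\,\ud W^i_t,\qquad X_0=X^i_0 .
\]
Let $\cA^i$ be the set of non-decreasing, right-continuous flows $Y\ge Y^i_{0-}$. Fix $r>0$ and $\theta\in[0,1]$, and put
\[
p(t)=e^{-rt}-\theta e^{-rT}\ \text{ for }t<T,\qquad p(T)=0,\qquad q=re^{-rT}.
\]
The payoff of $Y\in\cA^i$ against $M$ is
\begin{equation}\label{J}
J^i_c(Y;M)=\E\Big[\int_0^Te^{-rt}f(X^i_t[M],Y_t)\,\ud t-c\int_{[0,T)}p(t)\,\ud Y_t\Big],
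\end{equation}
where $\ud Y$ includes the initial jump $Y_0-Y^i_{0-}$. Here $\theta$ is the fraction of the cost recovered at time $T$. The payoff written in \cite{CDGL} has $\theta=0$, while their stopping problem, which charges the cost also at time $T$, corresponds to $\theta=1$. We cover both.

In the $N$-player game, $N\ge2$, a profile $Y=(Y^1,\dots,Y^N)$ gives firm $i$ the payoff $\Pi^i(Y)=J^i_c(Y^i;M^i)$, with $M^i$ as in Assumption \ref{a:4} below. A profile is an \emph{$\eps$-Nash equilibrium} if no firm $i$ can gain more than $\eps$ by changing $Y^i$ within $\cA^i$. A \emph{Nash equilibrium} has $\eps=0$. A sequence of \emph{approximate equilibria} is a sequence of $\eps_N$-Nash equilibria with $\eps_N\to0$.

For $m\in\cM$, the functional $J^i_c(\cdot\,;m)$ has a unique maximiser $Y^{i,c,m}$ (Proposition \ref{p:br}). Put $\Gamma_c(m)(t)=\E[Y^{i,c,m}_t]$.

\begin{definition}
A \emph{solution} of the MFG with cost $c$ is a fixed point $m\in\cM$ of $\Gamma_c$. It is \emph{stable} if for every $\delta>0$ there are costs $c'>c>c''$ and corresponding solutions $m'\le m\le m''$ with $\|m''-m'\|\le\delta$. It is \emph{attracting} if the iterates $\Gamma_c^k(n)$ tend to $m$ for all $n$ in a neighbourhood of $m$ in $\cM$. Profiles $Y^N$ \emph{converge to $m$} if
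\[
\max_{i\le N}\|Y^{N,i}-Y^{i,c,m}\|\to0 .
\]
\end{definition}

\subsection{Assumptions and main results}
The following assumptions are in force throughout. We order $\R^d$ componentwise.

\begin{assumption}[Dynamics]\label{a:1}
The functions $a$ and $\sigma$ are Lipschitz. For every initial state, $M\le M'$ implies $X[M]\le X[M']$.
\end{assumption}

For $d=1$ the comparison holds if $a$ is non-decreasing in $m$. For $d>1$ it holds if each $a_k$ is non-decreasing in $m$ and in $x_l$ for $l\ne k$, and the $k$-th row of $\sigma$ depends only on $x_k$ \citep{GM}. The volatility may vanish.

\begin{assumption}[Profit]\label{a:2}
The function $f:\R^d\times[0,1]\to[0,\infty)$ is continuous, and $\partial_yf$ is continuous on $\R^d\times(0,1]$. Moreover:
\begin{itemize}
\item[(i)] $f$ is non-decreasing and strictly concave in $y$;
\item[(ii)] $f$ and $\partial_yf$ are non-decreasing in $x$;
\item[(iii)] $x\mapsto\log(1+\partial_yf(x,y))$ is uniformly continuous, uniformly in $y$.
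\end{itemize}
\end{assumption}

\begin{assumption}[Integrability]\label{a:3}
The process $f(X^1_t[1],1)$ is integrable on $[0,T]\times\Omega$. The processes obtained by replacing $X^1_0$ with the points of a compact set are uniformly integrable.
\end{assumption}

\begin{assumption}[Interaction]\label{a:4}
One of the following holds.
\begin{itemize}
\item[(A)] $M^i=(N-1)^{-1}\sum_{j\ne i}Y^j$.
\item[(B)] $M^i=\av Y$, $d=1$, $\sigma$ is constant, $a(x,m)=a_0-a_1x+a_2m$ with $a_1,a_2\ge0$, and $f(x,y)=g_0(y)+e^xg(y)$. Here $g_0,g\ge0$ are concave and non-decreasing, and $g$ is strictly increasing.
\end{itemize}
\end{assumption}

In case (B) a firm affects its own price, as in \cite{CDGL}. This case contains all three examples of that paper, after taking logarithms of geometric Brownian prices, and Assumption \ref{a:2}(iii) is then automatic. In both cases
\begin{equation}\label{1N}
|M^i-\av Y|\le 1/N .
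\end{equation}

\begin{theorem}[Stable solutions are limits of exact equilibria]\label{th:stable}
Let $m$ be a stable solution for the cost $c$. For every $\delta>0$ there is $C$ such that, for all $N\ge C$, the $N$-player game has a Nash equilibrium $Y$ with
\[
\P\Big(\frac1N\sum_{i=1}^N\int_0^T|Y^i_t-Y^{i,c,m}_t|\,\ud t>\delta\Big)\le Ce^{-N/C}.
\]
Some sequence of Nash equilibria, one for each $N$, converges to $m$. Every attracting solution is stable.
\end{theorem}

Write $V_c(m)=J^1_c(Y^{1,c,m};m)$.

\begin{theorem}[Extremal equilibria and payoffs]\label{th:ext}
For every $c>0$, the MFG has a least solution $\underline m_c$ and a greatest solution $\overline m_c$, and the $N$-player game has a least Nash equilibrium $\underline Y^N$ and a greatest one $\overline Y^N$. For all $c$ outside a countable set:
\begin{itemize}
\item[(i)] $\underline Y^N$ converges to $\underline m_c$ and $\overline Y^N$ converges to $\overline m_c$;
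\item[(ii)] if $\nu$ is not a point mass, the set of limit points of the mean payoff $\av{\Pi(Y^N)}$, over all sequences of Nash equilibria, is $[V_c(\underline m_c),V_c(\overline m_c)]$. Approximate equilibria give the same set.
\end{itemize}
\end{theorem}

For these costs, $\av{\|\overline Y^N-\underline Y^N\|}\to\|\overline m_c-\underline m_c\|$. The finite game therefore has an asymptotically unique equilibrium if and only if the MFG has a unique solution.

\section{Construction of the barriers}\label{s:bar}

We first recall how the control problem splits into stopping problems. We then prove two lemmas on rare events and use one for each barrier. The index $i$ is omitted when only one firm is involved.

\subsection{The associated stopping problems}
Let $A$ be an adapted process on $[0,T]$ of integrable variation. Suppose that it is absolutely continuous, with density $A'$, except for a non-positive jump at $T$. Its \emph{waiting value} is
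\[
w_t=\esssup_{\rho\ge t}\E_t[A_t-A_\rho]\ \ge0 .
\]
By the theory of the Snell envelope, $w$ has a c\`adl\`ag version, $w_T=0$, and the formula holds at stopping times. Moreover, for every stopping time $\tau$,
\begin{equation}\label{snell}
w_\tau=\E_\tau[A_\tau-A_{D_\tau}],\qquad D_\tau=\inf\{s\ge\tau:w_s=0\}.
\end{equation}
See \citet[Theorem 2.2]{PS}; spreading the final jump over $[T,T+1]$ reduces our case to a continuous gain.

For a process $\gamma\ge0$ and $\tau\le\rho$, define
\[
A_c(\gamma;\tau,\rho)=\int_\tau^\rho e^{-rs}\gamma_s\,\ud s-c\big(p(\tau)-p(\rho)\big).
\]
This is the advantage of buying a unit with marginal profit $\gamma$ at time $\tau$ rather than at $\rho$. The waiting value of the pair $(\gamma,c)$ is that of the process $A_c(\gamma;0,\cdot)$. It is non-increasing in $\gamma$ and non-decreasing in $c$. We will often use
\begin{equation}\label{price}
1\ge p(\tau)-p(\rho)\ge r\int_\tau^\rho e^{-rs}\ud s\ge q(\rho-\tau).
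\end{equation}

Put $\gamma^M_s(z)=\partial_yf(X_s[M],z)$ and $\tau_Y(z)=\inf\{t:Y_t\ge z\}$. For controls $Y\le Y'$, Fubini's theorem gives
\begin{equation}\label{slice}
J_c(Y';M)-J_c(Y;M)=\E\int_{Y_{0-}}^1A_c\big(\gamma^M(z);\tau_{Y'}(z),\tau_Y(z)\big)\,\ud z .
\end{equation}
This difference is non-decreasing in $M$, and so is $J_c(Y;M)$ itself. Also, for any two controls,
\begin{equation}\label{mod}
J_c(Y\vee Y';M)+J_c(Y\wedge Y';M)=J_c(Y;M)+J_c(Y';M).
\end{equation}
The next proposition collects standard facts; compare \cite{BK} and \cite{CDGL}.

\begin{proposition}\label{p:br}
\begin{itemize}
\item[(i)] There is a modulus $\varpi$ with $|J_c(Y;M)-J_c(Y;M')|\le\varpi(\|M-M'\|)$ for all $Y,M,M'$. The map $Y\mapsto J_c(Y;M)$ is upper semi-continuous.
\item[(ii)] For $m\in\cM$ and $z\in(0,1]$, the waiting value of $(\gamma^m(z),c)$ equals $w^{c,m}(t,X_t[m],z)$ for $t<T$, where $w^{c,m}(\cdot,\cdot,z)$ is continuous on $[0,T)\times\R^d$. The same holds with $\gamma^m(z)$ truncated at a constant.
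\item[(iii)] Let $\tau^{c,m}(z)$ be the first zero of the untruncated waiting value. The unique maximiser of $J_c(\cdot\,;m)$ is
\[
Y^{c,m}_t=Y_{0-}\vee\sup\{z:\tau^{c,m}(z)\le t\}.
\]
It is non-decreasing in $m$, non-increasing in $c$, and continuous in $(c,m)$ for $\|\cdot\|$.
\end{itemize}
\end{proposition}

The next lemma says that a fixed reduction of the cost absorbs any small change of the flow, up to a second-order error. Both results are proved in the Appendix.

\begin{lemma}\label{l:slack}
If $0<c<c'$, there is $C$ such that $\Gamma_c(n)\ge\Gamma_{c'}(m)-C\|m-n\|^2$ on $[0,T)$ for all $m,n\in\cM$.
\end{lemma}

We apply it to shifted flows. Extend $m\in\cM$ by $0$ on $(-\infty,0)$ and by $1$ on $[T,\infty)$, and put
\[
m^{-\eta}(t)=(m(t-\eta)-\eta)^+,\qquad m^{+\eta}(t)=(m(t+\eta)+\eta)\wedge1 .
\]
Then $\|m^{\pm\eta}-m\|\le(1+T)\eta$.

\subsection{Rare events}
The results of this subsection hold in any filtration.

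\begin{lemma}\label{l:exc}
Let $w$ be the waiting value of $A$. If $\alpha\le\beta$ are stopping times and $w_\beta=0$, then
\[
\E[A_\beta-A_\alpha]\le\E\int_\alpha^\beta A'_s\1_{\{w_s=0\}}\,\ud s .
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$. Put $\beta_0=\alpha$, $\alpha_k=\inf\{s\ge\beta_{k-1}:w_s>\eta\}$ and $\beta_k=D_{\alpha_k}$. Since $w$ is c\`adl\`ag, only finitely many $\alpha_k$ are smaller than $\beta$. For these, $\beta_k\le\beta$. By \eqref{snell},
\[
\E\sum_k\1_{\{\alpha_k<\beta\}}(A_{\beta_k}-A_{\alpha_k})\le0 .
\]
The part of $[\alpha,\beta)$ outside the intervals $[\alpha_k,\beta_k)$ contains all the zeros of $w$ in $[\alpha,\beta)$, and $w\le\eta$ on it. The jump at $T$, if not counted in the sum, is non-positive. Let $\eta\downarrow0$ and use dominated convergence.
\end{proof}

Our first tool is a version of the rising sun lemma. At most times, a rare event is not imminent.

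\begin{lemma}[Quiet dates]\label{l:quiet}
For any event $F$ and $\delta>0$ there are events $O_t\in\cF_t$ such that
\[
\int_0^T\P(O_t^c)\,\ud t\le T\,\P(F)/\delta
\]
and, on $O_t$, we have $\E_t[\1_F(\rho-t)]\le\delta\,\E_t[\rho-t]$ for every stopping time $\rho\ge t$.
\end{lemma}
\begin{proof}
Let $w$ be the waiting value of $A_t=\int_0^t(\delta-\P_s(F))\,\ud s$, and put $O_t=\{w_t=0\}$. The second claim is the definition of $w_t=0$. Lemma \ref{l:exc} with $\alpha=0$ and $\beta=T$ gives $\E\int_0^TA'_s\1_{\{w_s>0\}}\ud s\le0$, which implies the first.
\end{proof}

Our second tool replaces a rare stopping time by an earlier one that is still rare and is never expected to come after a long delay.

\begin{lemma}[Soon or never]\label{l:alarm}
For any stopping time $\alpha_0$ and $\lambda>0$ there is a stopping time $\alpha\le\alpha_0$ such that $\P(\alpha<T)\le e^{\lambda T}\P(\alpha_0<T)$ and, for every stopping time $\tau$,
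\begin{equation}\label{soon}
\lambda\,\E_\tau\big[(\alpha-\tau)\1_{\{\alpha<T\}}\big]<\P_\tau(\alpha=T)\qquad\text{on }\{\tau<\alpha\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $A_t=e^{\lambda(t\wedge\alpha_0)}$ for $t<T$ and $A_T=e^{\lambda\alpha_0}\1_{\{\alpha_0<T\}}$. Let $\alpha$ be the first zero of its waiting value $w$. Since $w_{\alpha_0}=0$, we have $\alpha\le\alpha_0$ and $A_\alpha=e^{\lambda\alpha}\1_{\{\alpha<T\}}$. The first claim follows from $\E A_\alpha\le\E A_T$. On $\{\tau<\alpha\}$ we have $w_\tau>0$, so \eqref{snell} gives $\E_\tau[e^{\lambda(\alpha-\tau)}\1_{\{\alpha<T\}}]<1$. Now use $e^x\ge1+x$.
\end{proof}

\subsection{The lower barrier}

\begin{proposition}\label{p:low}
Let $m$ be a solution for a cost $c'>c$. For every sufficiently small $\eps>0$ there is $C$ such that, for $N\ge C$, there are $L^i\in\cA^i$ with the following properties.
\begin{itemize}
\item[(a)] $L^i\le Y^{i,c,m}$.
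\item[(b)] $\av L\ge m^{-6\eps}$ on $[0,T)$ with probability at least $1-Ce^{-N/C}$.
\item[(c)] If $Y^j\ge L^j$ for all $j\ne i$, replacing $Y^i$ by $Y^i\vee L^i$ does not decrease $\Pi^i$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $c<c_1<c_2<c'$, and put $n=m^{-6\eps}$ and $\gamma=\gamma^n$. For small $\eps$, Lemma \ref{l:slack} gives
\begin{equation}\label{marg}
\Gamma_{c_2}(n)\ge m-C\eps^2\ge m-\eps .
\end{equation}
Let $Z=\{1/I,\dots,(I-1)/I\}$, where $1/I\le\eps/2$.

\smallskip
\emph{Step 1} (Investment is optimal on a set of times of positive measure).
For $z\in Z$ and $R>0$, let $v(z)$ be the waiting value of $(\gamma(z)\wedge R,c_1)$. Put $\tau(z)=\tau^{c_2,n}(z)$ and
\[
\beta(z)=\inf\big\{t:\mathrm{Leb}\{s\le t:v_s(z)=0\}>0\big\}.
\]
By right-continuity, $v_{\beta}=0$. Lemma \ref{l:exc} and the definition of $\tau$ give, respectively,
\[
\E A_{c_1}(\gamma\wedge R;\tau\wedge\beta,\beta)\le0\le\E A_{c_2}(\gamma;\tau\wedge\beta,\beta).
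\]
Subtracting and using \eqref{price}, we get
\[
(c_2-c_1)\,q\,\E(\beta-\tau)^+\le\E\int_0^T(\gamma_s-R)^+\ud s .
\]
Fix $R$ so large that, with probability at least $1-\eps/2$, we have $\beta(z)<\tau(z)+\eps$ for all $z\in Z$. Define
\[
\Lambda_t=\max\{z\in Z:v_t(z)=0\}\quad(\max\varnothing=0),\qquad G_t=Y_{0-}\vee\esssup_{s\le t}\Lambda_s ,
\]
where the essential supremum refers to Lebesgue measure. If $Y^{c_2,n}_{t-\eps}>z\vee Y_{0-}$, then $\tau(z)\le t-\eps$. On the event above this gives $\beta(z)<t$, and so $G_t\ge z$. By \eqref{marg},
\[
\E G_t\ge m(t-\eps)-2\eps,\qquad \eps\le t<T.
\]
The processes $(Y^i_{0-},\Lambda^i)$ are i.i.d., and their law does not depend on $N$.

\smallskip
\emph{Step 2} (Finitely many dates).
Sample an i.i.d.\ sequence of uniform times. By Fubini's theorem, for almost every such sequence, the supremum of $\Lambda$ over the sampled times in $[0,t]$ is a.s.\ at least its essential supremum there. We require this for the finitely many $t<T$ that are positive multiples of $\eps$. Almost every time is also a Lebesgue point of $s\mapsto\Lambda_s\in L^1(\P)$.

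By monotone convergence, finitely many sampled times recover $\E G_t$ at these multiples up to $\eps$. We thus obtain deterministic Lebesgue points $t_1<\dots<t_K<T$, with $t_1<\eps$, such that
\begin{equation}\label{mu}
\mu(t):=\E\Big[Y_{0-}\vee\max_{t_k\le t}\Lambda_{t_k}\Big]\ge m(t-2\eps)-3\eps,\qquad2\eps\le t<T .
\end{equation}
Choose $h\in(0,\eps)$ so small that the intervals $[t_k,t_k+h]$ are disjoint subsets of $[0,T)$ and each set
\[
S_k=\big\{s\in[t_k,t_k+h]:\E|\Lambda_s-\Lambda_{t_k}|\le\eps/(2K)\big\}
\]
has measure at least $h/2$. Nothing so far depends on $N$.

\smallskip
\emph{Step 3} (Backward choice of quiet dates).
Put $\delta=(c_1-c)q/R$ and $F_{K+1}=\varnothing$. Suppose that $F_{k+1}$ is defined, and let $O^k_t$ be the events given by Lemma \ref{l:quiet} for $F_{k+1}$ and $\delta$. There is a deterministic $s_k\in S_k$ with
\[
\P\big((O^k_{s_k})^c\big)\le\frac{2T}{h\delta}\,\P(F_{k+1}).
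\]
Define
\[
B_k=(O^k_{s_k})^c\cup\Big\{\av{|\Lambda_{s_k}-\Lambda_{t_k}|}>\frac\eps K\Big\}\cup\Big\{\av{Y_{0-}\vee\max_{j\le k}\Lambda_{t_j}}<\mu(t_k)-\eps\Big\}\in\cF_{s_k}
\]
and $F_k=B_k\cup F_{k+1}$. By Hoeffding's inequality, the last two events in $B_k$ have probability at most $e^{-N/C}$ each. Hence $\P(F_k)\le2e^{-N/C}+C\,\P(F_{k+1})$. Since $K$ is fixed, $\P(F_1)\le Ce^{-N/C}$. Set
\[
L^i_t=Y^i_{0-}\vee\max_{k:\,s_k\le t}\Lambda^i_{s_k}\1_{(B_1\cup\dots\cup B_k)^c}.
\]
This is an admissible control. The waiting value of $(\gamma^m(z),c)$ is at most $v(z)$, so $v_s(z)=0$ implies $Y^{c,m}_s\ge z$. This proves (a).

Let $t\ge6\eps$, and let $k$ be the last index with $t_k\le t-\eps$. Then $s_k\le t$, and outside $F_1$ we get from \eqref{mu} that
\begin{equation}\label{Lbig}
\av{L_t}\ge\mu(t_k)-2\eps=\mu(t-\eps)-2\eps\ge m(t-3\eps)-5\eps .
\end{equation}
Since $n=0$ before $6\eps$, this proves (b).

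\smallskip
\emph{Step 4} (Incentives).
Write $Y=Y^i$ and $Y'=Y\vee L^i$. Let $M\le M'$ be the flows faced by firm $i$ before and after the replacement. The gain is at least $J_c(Y';M')-J_c(Y;M')$.

For $N\ge1/\eps$, \eqref{1N} and \eqref{Lbig} show that $M'\ge n$ on $[0,T)$ outside $F_1$. By pathwise uniqueness up to the first time at which $M'<n$, and by Assumption \ref{a:1},
\[
X[M']=X[M'\vee n]\ge X[n]\qquad\text{outside }F_1 .
\]
Fix a level $z$. The integrand in \eqref{slice} vanishes outside the disjoint events
\[
H=\big\{Y_{0-}<z,\ \tau_{L^i}(z)=s_k<\tau_Y(z),\ \Lambda^i_{s_k}=z'\big\}\in\cF_{s_k},
\]
indexed by $k$ and by $z'\in Z$ with $z'\ge z$. On $H$ none of $B_1,\dots,B_k$ occurs. So $O^k_{s_k}$ holds and $F_1$ coincides with $F_{k+1}$. Therefore, on $H$,
\[
\gamma^{M'}(z)\ge\gamma(z')\wedge R-R\1_{F_{k+1}} .
\]
With $\rho=\tau_Y(z)\vee s_k$, we obtain on $H$
\[
\E_{s_k}A_c(\gamma^{M'}(z);s_k,\rho)\ge\E_{s_k}A_{c_1}(\gamma(z')\wedge R;s_k,\rho)+R\,\E_{s_k}\big[(\delta-\1_{F_{k+1}})(\rho-s_k)\big].
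\]
The first term is non-negative because $v_{s_k}(z')=0$. The second is non-negative on $O^k_{s_k}$. Now \eqref{slice} gives (c).
\end{proof}

\subsection{The upper barrier}

\begin{proposition}\label{p:up}
Let $m$ be a solution for a cost $c''<c$. For every sufficiently small $\eps>0$ there is $C$ such that, for $N\ge C$, there are $U^i\in\cA^i$ with the following properties.
\begin{itemize}
\item[(a)] $U^i\ge Y^{i,c,m}$.
\item[(b)] $\av U\le m^{+4\eps}$ on $[0,T)$ with probability at least $1-Ce^{-N/C}$.
\item[(c)] If $Y^j\le U^j$ for all $j\ne i$, replacing $Y^i$ by $Y^i\wedge U^i$ does not decrease $\Pi^i$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $c''<c_1<c$ and put $n=m^{+4\eps}$. For small $\eps$, Lemma \ref{l:slack} gives $\Gamma_{c_1}(n)\le m+\eps$. Write $X=X[n]$, $\gamma=\gamma^n$, $w=w^{c_1,n}$ and $\tau(z)=\tau^{c_1,n}(z)$. Let $Z=\{1/I,\dots,(I-1)/I\}$ with $1/I\le\eps/2$.

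\smallskip
\emph{Step 1} (A rare alarm).
For $z\in Z$ and $\kappa>0$, put
\[
\tau^\kappa(z)=(T-\eps)\wedge\inf\big\{t:w(t,X_t,z)\le2\kappa\ \text{ or }\ |X_t|\ge1/\kappa\big\}.
\]
By continuity, $\tau^\kappa(z)\uparrow(T-\eps)\wedge\tau(z)$ as $\kappa\downarrow0$. Fix $\kappa$ so that, with probability at least $1-\eps/2$, every $\tau^\kappa(z)$ differs from its limit by less than $\eps$. Define
\[
Q_t=Y_{0-}\vee\min\{z\in Z:t<\tau^\kappa(z)\}\qquad(\min\varnothing=1).
\]
Let $t<T-2\eps$. If $z>Y^{c_1,n}_{t+\eps}$, then $\tau(z)>t+\eps$. On the event above this gives $\tau^\kappa(z)>t$, and so $Q_t\le z$. Hence
\[
\E Q_t\le m(t+\eps)+2\eps,\qquad t<T-2\eps .
\]
The $Q^i$ are i.i.d.\ and non-decreasing. Put
\[
\alpha_0=\inf\big\{t<T-4\eps:\av{Q_t}>m(t+2\eps)+3\eps\big\}.
\]
If the inequality holds at $t$, then $\av{Q_{t'}}>\E Q_{t'}+\eps$ at the multiple $t'$ of $\eps$ in $[t,t+\eps)$. Hoeffding's inequality gives $\P(\alpha_0<T)\le Ce^{-N/C}$.

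Let $\alpha\le\alpha_0$ be given by Lemma \ref{l:alarm} with $\lambda=h^{-2}$. The number $h\in(0,1)$ is chosen in Step 2, independently of $N$. Thus $\P(\alpha<T)\le Ce^{-N/C}$ as well.

\smallskip
\emph{Step 2} (The alarm does not destroy the value of waiting).
Let $\hat w(z)$ be the waiting value of $t\mapsto A_{c_1}(\gamma(z);0,t\wedge\alpha)$, and let $\rho(z)$ be its first zero. Then $\rho(z)\le\alpha\wedge\tau(z)$, and $\rho(z)$ is non-decreasing in $z$. We claim that, for small $h$,
\begin{equation}\label{claim}
\rho(z)\ge\tau^\kappa(z)\wedge\alpha,\qquad z\in Z .
\end{equation}

Choose $\ell\in(0,\eps/2)$ such that, for each $z\in Z$, we have $w(\cdot,\cdot,z)\ge\kappa$ within distance $\ell$, in time and in space, of the compact set
\[
\{(t,x):t\le T-\eps,\ |x|\le1/\kappa,\ w(t,x,z)\ge2\kappa\}.
\]
Take $h\le\ell$. Write $\rho=\rho(z)$ and $A(\cdot,\cdot)=A_{c_1}(\gamma(z);\cdot,\cdot)$. We work on $\{\rho<\tau^\kappa(z)\wedge\alpha\}$, where $(\rho,X_\rho)$ lies in this compact set. Let $\chi$ be the first time after $\rho$ at which $|X-X_\rho|=\ell$. Put
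\[
\zeta=(\rho+h)\wedge\chi\wedge\alpha,\qquad H=\{\rho+h<\chi\wedge\alpha\},\qquad\pi=\P_\rho(\alpha=T).
\]
By \eqref{soon}, $\pi>0$ and $\E_\rho[(\alpha-\rho)\1_{\{\alpha<T\}}]\le h^2\pi$. Consequently
\begin{equation}\label{short}
\E_\rho[\zeta-\rho]\le2h\pi,\qquad\P_\rho(H\cap\{\alpha<T\})\le h\pi .
\end{equation}
On $[\rho,\zeta]$, the process $\gamma(z)$ and the coefficients of $X$ are bounded by a constant independent of $h$ and $N$. It\^o's formula for $|X-X_\rho|^2$ gives $\ell^2\,\P_\rho(\chi=\zeta)\le C\,\E_\rho[\zeta-\rho]$. Since $\{\alpha=T\}\setminus H\subset\{\chi=\zeta\}$, it follows that
\begin{equation}\label{surv}
\P_\rho(H)\ge(1-Ch)\pi .
\end{equation}

Let $D$ be the first zero of $w(t,X_t,z)$ after $\zeta$. Consider the rule that stops at $\zeta$ outside $H$ and at $D\wedge\alpha$ on $H$. On $H$, by \eqref{snell} and \eqref{price},
\[
\E_\zeta[-A(\zeta,D\wedge\alpha)]=w(\zeta,X_\zeta,z)+\E_\zeta A(D\wedge\alpha,D)\ge\kappa-c_1\P_\zeta(\alpha<T).
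\]
Also $-A(\rho,\zeta)\ge-C(\zeta-\rho)$. With \eqref{short} and \eqref{surv}, this gives
\[
\hat w_\rho(z)\ge\kappa\,\P_\rho(H)-c_1\P_\rho(H\cap\{\alpha<T\})-C\,\E_\rho[\zeta-\rho]\ge(\kappa-Ch)\pi .
\]
Every error term carries the factor $\pi$, so the right-hand side is positive for a fixed small $h$, however small $\pi$ is. This contradicts $\hat w_\rho(z)=0$ and proves \eqref{claim}.

\smallskip
\emph{Step 3} (The barrier).
Set
\[
U^i_t=Y^i_{0-}\vee\min\{z\in Z:t<\rho^i(z)\}\qquad(\min\varnothing=1).
\]
For $y>1/I$, let $z_y$ be the largest point of $Z$ strictly below $y$. If $y>Y_{0-}$, then $\tau_U(y)=\rho(z_y)$ for $y>1/I$, and $\tau_U(y)=0$ otherwise. Since $\rho(z_y)\le\tau(z_y)\le\tau^{c,m}(y)$, we get (a).

By \eqref{claim}, $U^i\le Q^i$ before $\alpha$. Therefore
\begin{equation}\label{Usmall}
\av{U_t}\le m(t+2\eps)+3\eps\qquad\text{for }t<\alpha\wedge(T-4\eps).
\end{equation}
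Since $n=1$ on $[T-4\eps,T)$, this proves (b).

\smallskip
\emph{Step 4} (Incentives).
Write $Y=Y^i$ and $Y'=Y\wedge U^i$, and let $M\ge M'$ be the corresponding flows. For $N\ge1/\eps$, \eqref{1N} and \eqref{Usmall} give $M'\le n$ before $\alpha$. Hence $X[M']\le X$ on $[0,\alpha]$. Put $\rho_y=\rho(z_y)\le\alpha$ and $\tau_y=\tau_Y(y)\wedge\rho_y$. By \eqref{slice},
\begin{equation}\label{loss}
J_c(Y;M')-J_c(Y';M')\le\E\int_{Y_{0-}\vee(1/I)}^1A_c(\gamma(z_y);\tau_y,\rho_y)\,\ud y .
\end{equation}
Moreover, \eqref{snell} for $\hat w$ gives
\begin{equation}\label{neg}
\E_0A_{c_1}(\gamma(z_y);\tau_y,\rho_y)\le0 .
\end{equation}
In case (A) we have $M=M'$, and (c) follows because $c>c_1$.

In case (B) we must add the firm's effect on its own price. The equation is linear, so
\[
0\le X_t[M]-X_t[M']\le\frac{a_2}N\int_0^t(Y_s-Y'_s)\,\ud s,\qquad X_t[M]\le X_t+a_2T .
\]
Also $\E_se^{X_t}\le C(1+e^{X_s})$ for $s\le t$. Therefore
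\[
J_c(Y;M)-J_c(Y;M')\le\frac CN\,\E\int_0^Te^{-rs}(Y_s-Y'_s)(1+e^{X_s})\,\ud s .
\]
Here $Y_s-Y'_s=\int\1_{\{\tau_y\le s<\rho_y\}}\ud y$, over the range in \eqref{loss}, and $e^{X_s}\le\gamma_s(z_y)/g'(1-1/I)$. So $J_c(Y;M)-J_c(Y';M')$ is bounded by the right-hand side of \eqref{loss} with $\gamma$ replaced by $(1+\eta)\gamma+\eta$, where $\eta=C/N$. For large $N$ we have $(c-(1+\eta)c_1)r\ge\eta$, and then \eqref{price} gives
\[
A_c\big((1+\eta)\gamma(z_y)+\eta;\tau_y,\rho_y\big)\le(1+\eta)A_{c_1}(\gamma(z_y);\tau_y,\rho_y).
\]
Now (c) follows from \eqref{neg}.
\end{proof}

\section{Exact Nash equilibria for the $N$-player game}\label{s:nash}

\subsection{Existence and a priori bounds}
We use Theorem 5 of \cite{MR}. It states that a game has a least and a greatest pure Nash equilibrium under the following conditions. The strategy sets are complete lattices. Each payoff is bounded above, supermodular and order upper semi-continuous in the player's own strategy, order continuous in the other strategies, and has increasing differences. Lattice methods were applied to singular controls in this way by \cite{DiF}.

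\begin{lemma}\label{l:exist}
The $N$-player game has a least and a greatest Nash equilibrium. The same holds if each firm is restricted to a non-empty order interval of $\cA^i$.
\end{lemma}
\begin{proof}
The set $\cA^i$ is a complete lattice. Indeed, given a non-empty family, take an increasing sequence of finite maxima along which $\|Y\|$ tends to its supremum. The right-continuous version of the limit is the least upper bound. Order intervals are then complete too.

A chain converges in $\|\cdot\|$ to its supremum and to its infimum. The continuity conditions therefore follow from Proposition \ref{p:br}(i), and boundedness follows from Assumption \ref{a:3}.

In case (A), the remaining conditions are \eqref{mod} and \eqref{slice}. In case (B), $X^i_t$ is a non-decreasing affine function of the profile, so $e^{X^i_t}$ is non-decreasing and supermodular. The same is true of $g(Y^i_t)$. A product of non-negative, non-decreasing, supermodular functions is supermodular. The other terms of \eqref{J} are modular. Thus $\Pi^i$ is supermodular in the whole profile.
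\end{proof}

\begin{lemma}\label{l:rat}
Let $Y^N$ be approximate equilibria and let $m\in\cM$. If $\|(\av{Y^N}-m)^+\|\to0$, then
\[
\max_i\|(Y^{N,i}-Y^{i,c,m})^+\|\to0\qquad\text{and}\qquad\|(\av{Y^N}-\Gamma_c(m))^+\|\to0 .
\]
The same holds with negative parts throughout.
\end{lemma}
\begin{proof}
Fix $c''<c$, and write $Y=Y^{N,i}$ and $\hat Y=Y^{i,c'',m}$. The firm could deviate to $Y\wedge\hat Y$, which changes $M^i$ by at most $1/N$. By \eqref{slice}, Proposition \ref{p:br}(i) and \eqref{mod}, uniformly in $i$,
\begin{align*}
-o(1)&\le J_c(Y;M^i\vee m)-J_c(Y\wedge\hat Y;M^i\vee m)\\
&=J_c(Y\vee\hat Y;m)-J_c(\hat Y;m)+o(1)\le-(c-c'')\,q\,\|(Y-\hat Y)^+\|+o(1).
\end{align*}
The last step uses \eqref{price} and the optimality of $\hat Y$ for the cost $c''$. Let $N\to\infty$ and then $c''\uparrow c$ to get the first claim. The second follows from the law of large numbers. For negative parts, use a cost $c'>c$ and the deviation $Y\vee Y^{i,c',m}$.
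\end{proof}

\begin{lemma}\label{l:attr}
Every attracting solution is stable.
\end{lemma}
The proof is in the Appendix.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Choose solutions $m'\le m\le m''$ for costs $c'>c>c''$ with $\|m''-m'\|\le\delta/2$. Take $\eps$ small, with $10(1+T)\eps\le\delta/2$. Let $L^i$ be the lower barriers for $m'$ and $U^i$ the upper barriers for $m''$. By the properties (a),
\[
L^i\le Y^{i,c,m'}\le Y^{i,c,m}\le Y^{i,c,m''}\le U^i .
\]
By Lemma \ref{l:exist}, the game restricted to the intervals $[L^i,U^i]$ has an equilibrium $Y$. Let $\tilde Y\in\cA^i$ be any deviation. By the properties (c), it is no better than $(\tilde Y\vee L^i)\wedge U^i$. That control lies in $[L^i,U^i]$, so it is no better than $Y^i$. Hence $Y$ is a Nash equilibrium of the unrestricted game.

By the properties (b), with probability at least $1-Ce^{-N/C}$,
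\[
\frac1N\sum_i\int_0^T|Y^i_t-Y^{i,c,m}_t|\,\ud t\le\int_0^T\av{U_t-L_t}\,\ud t\le\big\|(m'')^{+4\eps}-(m')^{-6\eps}\big\|\le\delta .
\]
A diagonal choice gives equilibria with $\|\av{Y^N}-m\|\to0$. They converge to $m$ by Lemma \ref{l:rat}. The last assertion is Lemma \ref{l:attr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
Extremal equilibria exist by Lemma \ref{l:exist}. Since $\Gamma_c$ is monotone and continuous, $\Gamma_c^k(1)$ decreases to the greatest solution $\overline m_c$, and $\Gamma_c^k(0)$ increases to the least solution $\underline m_c$. The first of these iterations is the scheme of \cite{CDGL}.

Apply Lemma \ref{l:rat} repeatedly, starting from $m\equiv1$ and from $m\equiv0$. For every $c$ and all approximate equilibria we get
\begin{equation}\label{hull}
\|(\av{Y^N}-\overline m_c)^+\|\to0,\qquad\|(\av{Y^N}-\underline m_c)^-\|\to0 .
\end{equation}
The solutions $\overline m_c$ and $\underline m_c$ are non-increasing in $c$. Exclude the countably many discontinuities of $c\mapsto\|\overline m_c\|$ and $c\mapsto\|\underline m_c\|$. For the remaining costs, both solutions are stable.

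(i) By Theorem \ref{th:stable}, some equilibria converge to $\overline m_c$, and $\overline Y^N$ dominates them. With \eqref{hull}, this gives $\|\av{\overline Y^N}-\overline m_c\|\to0$. Now apply Lemma \ref{l:rat}. The argument for $\underline Y^N$ is symmetric.

(ii) For approximate equilibria, $\Pi^i=\sup_YJ^i_c(Y;M^i)+o(1)$ uniformly in $i$. This supremum is non-decreasing and uniformly continuous in the flow. By \eqref{hull}, all limit points lie in the stated interval.

Conversely, let $\lambda\in[0,1]$. Since $\nu$ is not a point mass, there are events $E_N$, depending only on the first $\lfloor\sqrt N\rfloor$ initial states, with $\P(E_N)\to\lambda$. Let the firms play $\overline Y^N$ on $E_N$ and $\underline Y^N$ on its complement. As $E_N\in\cF_0$, deviations on the two events can be made separately, so this is a Nash equilibrium. Its flows are within $o(1)$ of $\overline m_c\1_{E_N}+\underline m_c\1_{E_N^c}$. For $i>\sqrt N$, the event $E_N$ is independent of the data of firm $i$. Hence, uniformly over these firms,
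\[
\Pi^i=\lambda V_c(\overline m_c)+(1-\lambda)V_c(\underline m_c)+o(1).
\]
The other firms have bounded payoffs and do not affect the limit of the mean.
\end{proof}

\subsection{Two examples}
Both examples are in case (B), with $T=r=1$, $X_0=Y_{0-}=0$ and $f(x,y)=e^x(1+2y-y^2/2)$. The constant $K$ is large.

\begin{example}[Multiplicity survives]
Take $\theta=1$, $\sigma=1/10$, $a=K(2m-1)$ and $c\in[1/4,1/2]$.

Let $m\equiv1$, and let $\zeta$ be the hitting time of $-b$, where $b=\log(4/3)$. It\^o's formula for $(X^-)^2$ gives $b^2\P(\zeta<\rho)\le\sigma^2\E[\rho\wedge\zeta]$. Before $\zeta$ we have $\gamma^m(z)\ge c+1/4$. So, for all $z$ and $\rho$,
\[
\E A_c(\gamma^m(z);0,\rho)\ge\Big(\frac1{4e}-\frac{\sigma^2}{2b^2}\Big)\E[\rho\wedge\zeta]\ge0 .
\]
Thus $\overline m_c\equiv1$.

Now let $m\equiv1/4$. As $K\to\infty$, the total expected profit tends to zero, and hence so does $\E Y^{c,m}_{1/2}$. A purchase at a time $t>1/2$ requires $2e^{X_t}\ge c$, and the probability that such a time exists also tends to zero. So $\Gamma_c(1/4)\le1/4$ and $\underline m_c\le1/4$.

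For all but countably many of these costs, large games therefore have one exact equilibrium with mean capacity close to $1$ and another with mean capacity asymptotically at most $1/4$.
\end{example}

\begin{example}[Exceptional costs occur]\label{ex:2}
Take $\theta=0$, $\sigma=0$, $a=Km$ and $c=2(1-e^{-1})$. Then $m\equiv0$ is a solution. We show that it is not a limit of Nash equilibria.

Otherwise the least equilibria converge to it. They are deterministic and symmetric, being the increasing limits of iterated least best responses. Also $X\to0$ uniformly. So for large $N$ no purchase after time $1/2$ is profitable, and the final capacity $y$ tends to zero. Moreover $X_t\ge Ky(t-1/2)^+$. A firm's effect on its own price is strictly beneficial. Its marginal gain from extra capacity bought at time $0$ therefore strictly exceeds
\[
(2-y)\int_0^1e^{-t}\big(1+Ky(t-1/2)^+\big)\,\ud t-c .
\]
For large $K$ this is non-negative for every $y\in[0,1]$, a contradiction.
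\end{example}

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{p:br}.}
(i) Gronwall's and Doob's inequalities give
\begin{equation}\label{gron}
\E\sup_t|X_t[M]-X_t[M']|^2\le C\,\E\Big(\int_0^T|M_t-M'_t|\,\ud t\Big)^2 .
\end{equation}
All states lie between $X[0]$ and $X[1]$, and all profits are dominated by $f(X[1],1)$. Continuity of $f$ then gives the modulus. The profit term in \eqref{J} is continuous in $Y$. The cost is $c$ times
\[
\E\Big[\int_0^Tre^{-rt}(Y_t-Y_{0-})\,\ud t+p(T-)(Y_{T-}-Y_{0-})\Big].
\]
This is lower semi-continuous, since $\E Y_{T-}=\sup_hh^{-1}\E\int_{T-h}^TY_t\,\ud t$.

(ii) Martingales of the filtration generated by a firm's own data remain $\mathbb F$-martingales. The Snell envelope is therefore the same in both filtrations, and it is given by the Markovian value function. By concavity, $z\,\partial_yf(x,z)\le f(x,1)$. So if $(t_k,x_k)\to(t,x)$ with $t<T$, the corresponding marginal profits converge in $L^1(\ud s\otimes\P)$, by Assumption \ref{a:3}. Replacing a stopping time $\rho$ by $\rho\vee t\vee t_k$ changes $p(\rho)$ by $o(1)$, uniformly in $\rho\ge t\wedge t_k$. This proves continuity.

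(iii) The times $\tau^{c,m}(z)$ are non-decreasing in $z$, so the formula defines an admissible control $Y$. For almost every $z>Y_{0-}$ we have $\tau_Y(z)=\tau^{c,m}(z)$. By \eqref{snell}, this time maximises $\E_0A_c(\gamma^m(z);\cdot,T)$. Formula \eqref{slice}, applied with the constant control as the smaller one, shows that $Y$ is optimal. Uniqueness follows from strict concavity, and monotonicity from that of the waiting values.

If $c_k\uparrow c$ and $m_k\downarrow m$, or the reverse, the optimal controls converge monotonically. Their limit is optimal for $(c,m)$ by (i). Any convergent sequence $(c_k,m_k)$ lies between two such monotone sequences. This proves continuity.\hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{l:slack}.}
Choose $\eta>0$ so small that
\[
b:=\big(((1-\eta)c'-c)r-\eta\big)e^{-rT}>0 .
\]
By Assumption \ref{a:2}(iii) there is $\ell>0$ such that
\[
\partial_yf(x',z)\ge(1-\eta)\partial_yf(x,z)-\eta\qquad\text{for }|x-x'|\le\ell\text{ and all }z .
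\]
Let $\delta$ be small compared with $\ell$, and suppose that $\|m-n\|\le\delta$. Put $\Delta=X[m]-X[n]$ and $\tau=\tau^{c',m}(z)$. We work on $\{\tau<T,\ |\Delta_\tau|\le\delta\}$. Let $\zeta$ be the first time after $\tau$ at which $|\Delta|=\ell$. For $s\ge\tau$, define
\[
\tilde\Delta_s=\Delta_s-\int_\tau^s\big(a(X_u[n],m(u))-a(X_u[n],n(u))\big)\,\ud u .
\]
Then $|\tilde\Delta-\Delta|\le C\delta$, and the drift and volatility of $\tilde\Delta$ are bounded by $C(|\tilde\Delta|+\delta)$.

The function $\varphi(x)=((|x|^2-\delta^2)^+)^3$ is of class $C^2$. By It\^o's formula, the drift of $\varphi(\tilde\Delta)$ is at most $C(\varphi(\tilde\Delta)+\delta^6)$. Hence
\[
e^{-C(s-\tau)}\varphi(\tilde\Delta_s)-C\delta^6(s-\tau)
\]
is a supermartingale on $[\tau,\zeta]$, and it starts from zero. If $\zeta<T$, then $\varphi(\tilde\Delta_\zeta)\ge(\ell/2)^6$ for small $\delta$. So for every stopping time $\rho\ge\tau$,
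\[
\P_\tau(\zeta<\rho)\le C(\delta/\ell)^6\,\E_\tau[\rho\wedge\zeta-\tau].
\]
By the choice of $\ell$ and by \eqref{price},
\[
A_c(\gamma^n(z);\tau,\rho)\ge(1-\eta)A_{c'}(\gamma^m(z);\tau,\rho\wedge\zeta)+b(\rho\wedge\zeta-\tau)-c\1_{\{\zeta<\rho\}} .
\]
The first term on the right has non-negative conditional expectation, by the definition of $\tau$. Fix $\delta$ with $cC(\delta/\ell)^6\le b$; this choice is independent of $z$, $m$ and $n$. Then $\E_\tau A_c(\gamma^n(z);\tau,\rho)\ge0$ for all $\rho$, so $\tau^{c,n}(z)\le\tau$.

Applying this to all rational $z$, we get $Y^{c,n}\ge Y^{c',m}$ on $\{\sup_t|\Delta_t|\le\delta\}$. By \eqref{gron}, the complement has probability at most $C\|m-n\|^2/\delta^2$. This proves the lemma when $\|m-n\|\le\delta$. Otherwise it holds trivially with $C=\delta^{-2}$.\hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{l:attr}.}
Let $m$ attract the closed ball $B$ around it. For $c''<c$, the iterates $\Gamma_{c''}^k(m)$ increase to a solution $m_{c''}\ge m$ for the cost $c''$. We claim that $m_{c''}\to m$ as $c''\uparrow c$.

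If not, then for every small $\delta>0$ there are $c_j\uparrow c$ with $\|m_{c_j}-m\|>\delta$. Let $n_j$ be the first iterate $\Gamma^k_{c_j}(m)$ at distance more than $\delta$ from $m$. By continuity of $\Gamma$ at $(c,m)$, we have $n_j\in B$ if $\delta$ is small and $j$ is large. Also $\Gamma_{c_j}(n_j)\ge n_j\ge m$. A limit point $n\in B$ then satisfies $\Gamma_c(n)\ge n\ge m$ and $\|n-m\|\ge\delta$. Its iterates cannot tend to $m$, which is a contradiction. The argument for costs $c'\downarrow c$ is symmetric.\hfill$\square$

\end{document}
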